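\documentclass[11pt,twoside]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ffi}{\varphi}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ass}{Ass}

\begin{document}

\title{Matroid configurations and bases of minimum weight}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A matroid configuration is defined by substituting forms that meet properly for the variables in the Stanley-Reisner ideal of a matroid. Geramita, Harbourne, Migliore and Nagel proved that this substitution commutes with symbolic powers, preserves their minimal free resolutions, and produces Cohen-Macaulay ideals. We give a short, self-contained proof. Sorting monomials by their basis of minimum weight gives an explicit filtration whose quotients are resolved by Koszul complexes, and these complexes remain acyclic after the substitution. The Cohen-Macaulay property in the monomial case, due to Minh and Trung and to Varbaro, is not assumed but follows from the same argument. We also obtain a formula for the Hilbert function of every symbolic power.
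\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be any field, and consider forms $f_1,\ldots,f_s$ in $R=k[x_0,\ldots,x_n]$ such that any $c+1$ or fewer of them are a regular sequence. Each $c$-element subset of $\{1,\ldots,s\}$ then determines a complete intersection of codimension $c$ in $\PP^n$. The union of all of these is a {\em hypersurface configuration}, or a {\em star configuration} if the forms are linear. Using only the subsets that are bases of a given matroid of rank $c$ leads to a {\em matroid configuration}. When the $f_i$ are distinct variables, its ideal is the Stanley-Reisner ideal of the dual matroid.

Matroid configurations were introduced by Geramita, Harbourne, Migliore and Nagel, who were extending the results of \cite{GHM} on star configurations. Their main theorem \cite[Theorems 3.3 and 3.6]{GHMN} says that the symbolic powers of the ideal of a matroid configuration are Cohen-Macaulay, and that these ideals and their minimal free resolutions arise from the monomial case by substitution. The difficulty is that $s$ may be much larger than $n$, so that the substitution need not be flat. Their proof treats the first power by basic double links and a double induction. For the resolutions and the higher powers, a further induction adjoins variables and deforms the $f_i$ until the substitution becomes flat, and the ideals are identified by comparing degrees.

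That proof also takes as input the theorem that the symbolic powers are Cohen-Macaulay in the monomial case. Several proofs of this are known: Minh and Trung \cite{MT} use local cohomology and linear programming (see also \cite{TT}); Varbaro \cite{V} uses the Cohen-Macaulayness of the symbolic Rees algebra; Bandari and Soleyman Jahan \cite{BS} polarize, show that the Alexander dual has linear quotients, and deduce by general transfer theorems that the quotient by a symbolic power is clean in the sense of Dress \cite{D} (see \cite{RA} for a refinement); and Lyle and Mantero \cite{LM} show that the polarization is vertex decomposable. The arguments by polarization are the most elementary that we know of, and \cite{BS} is the closest to ours. For the generators and homological properties of these monomial ideals see also \cite{MN1} and \cite{MN2}.

The aim of this note is to replace both parts, the monomial theorem and the passage to forms, by one short argument. Its only combinatorial ingredient is a single application of the exchange axiom. Its algebraic ingredients are the Koszul complex, the long exact sequence of Tor, the Auslander-Buchsbaum formula and the unmixedness of Cohen-Macaulay ideals. In particular, it needs no liaison, deformation, polarization or Alexander duality, and no induction on the matroid.

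We proceed as follows. In \S2 we write down a filtration of the quotient by a symbolic power of a matroid ideal, in which each factor is a polynomial ring modulo $c$ variables. The existence of such a filtration is the theorem of \cite{BS}; here it is constructed directly. In \S3 we deduce the theorem of \cite{GHMN}, for all powers at once, by checking the effect of the substitution on the factors. In \S4, which is not needed for the proof, we use the filtration to compute Hilbert functions.

\section{A prime filtration for the symbolic powers of a matroid ideal}

Let $S=k[y_1,\ldots,y_s]$ and $[s]=\{1,\ldots,s\}$. By a {\em matroid} on $[s]$ we mean a non-empty simplicial complex $\Delta$ such that, whenever $F,G\in\Delta$ and $|F|>|G|$, we have $G\cup\{i\}\in\Delta$ for some $i\in F\setminus G$. Fix a matroid $\Delta$ of dimension $s-1-c$. All its facets have $s-c$ elements. Let $\cB$ be the set of their complements, that is, the set of bases of the dual matroid. The associated primes of the Stanley-Reisner ideal $I_\Delta$ are the ideals $P_B=(y_i \mid i\in B)$ with $B\in\cB$, and
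\[
I_\Delta=\bigcap_{B\in\cB}P_B,\qquad I_\Delta^{(m)}=\bigcap_{B\in\cB}P_B^m\quad (m\ge1).
\]
We abbreviate $(B\setminus\{i\})\cup\{j\}$ to $B-i+j$. The matroid axiom will be used in the following form: if $B,B'\in\cB$ and $j\in B'\setminus B$, then
\begin{equation}\label{eq:exchange}
B-i+j\in\cB\quad\text{for some } i\in B\setminus B'.
\end{equation}
This is the axiom for $F=[s]\setminus B'$ and $G=[s]\setminus(B\cup\{j\})$.

Order the monomials of $S$ first by degree and then lexicographically, with $y_1>\cdots>y_s$. For a monomial $u=y_1^{a_1}\cdots y_s^{a_s}$, define the {\em weight} of $B\in\cB$, and the minimum weight, to be the monomials
\[
w_B(u)=\prod_{i\in B}y_i^{a_i+1}\qquad\text{and}\qquad \mu(u)=\min_{B\in\cB}w_B(u).
\]
The exponents are shifted by one so that $B$ can be recovered as the support of $w_B(u)$. If $u$ divides $u'$, then each $w_B(u)$ divides $w_B(u')$, and so $\mu(u)\le\mu(u')$. Also, $u\in P_B^m$ exactly when $\deg w_B(u)\ge m+c$. Hence
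\begin{equation}\label{eq:member}
u\in I_\Delta^{(m)}\iff \deg\mu(u)\ge m+c.
\end{equation}

We need the classical fact that a basis has minimum weight if no single exchange makes it lighter. It belongs to the theory of the greedy algorithm (see \cite{E} or \cite[\S1.8]{O}), and we include the proof.

\begin{lem}\label{lem:greedy}
Let $u=y_1^{a_1}\cdots y_s^{a_s}$ and $B\in\cB$. Then $\mu(u)=w_B(u)$ if and only if
\begin{equation}\label{eq:local}
y_j^{a_j+1}>y_i^{a_i+1}\quad\text{whenever } i\in B,\ j\notin B \text{ and } B-i+j\in\cB.
\end{equation}
\end{lem}

\begin{proof}
The inequality in \eqref{eq:local} says that $w_{B-i+j}(u)>w_B(u)$, so the member of $\cB$ of minimum weight satisfies \eqref{eq:local}. Suppose that two different members $B$ and $B'$ satisfy it. Choose $j$ in their symmetric difference with $y_j^{a_j+1}$ smallest; by symmetry we may assume $j\in B'\setminus B$. Then \eqref{eq:exchange} and \eqref{eq:local} give $i\in B\setminus B'$ with $y_i^{a_i+1}<y_j^{a_j+1}$, contrary to the choice of $j$.
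\end{proof}

Once the exponents on $B$ are fixed, condition \eqref{eq:local} is just a lower bound on each of the remaining exponents separately. This gives the filtration.

\begin{prop}\label{prop:filtration}
For each $m\ge1$ there is a chain of monomial ideals
\[
I_\Delta^{(m)}=J_0\subset J_1\subset\cdots\subset J_N=S
\]
in which each $J_\ell/J_{\ell-1}$ is generated by one monomial $u_\ell$ and is isomorphic, up to a shift in degree, to $S/P_{B_\ell}$ for some $B_\ell\in\cB$.
\end{prop}

\begin{proof}
Let $v_1>\cdots>v_N$ be the monomials of degree less than $m+c$ whose support belongs to $\cB$. Put $J_0=I_\Delta^{(m)}$, and for $\ell\ge1$ let $J_\ell$ be the span of the monomials $u$ with $\mu(u)\ge v_\ell$. This is an ideal, because $\mu$ does not decrease on passing to a multiple. By \eqref{eq:member}, we have $\mu(u)>v_1$ if $u\in J_0$, and otherwise $\mu(u)$ is one of the $v_\ell$. So the $J_\ell$ form a chain ending in $S$, and the monomials in $J_\ell\setminus J_{\ell-1}$ are those with $\mu(u)=v_\ell$.

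Fix $\ell$, let $B=B_\ell$ be the support of $v_\ell$, and write $v_\ell=\prod_{i\in B}y_i^{e_i+1}$. For $j\notin B$, let $e_j$ be the least non-negative integer such that
\[
y_j^{e_j+1}>y_i^{e_i+1}\quad\text{for all } i\in B \text{ with } B-i+j\in\cB,
\]
and set $u_\ell=y_1^{e_1}\cdots y_s^{e_s}$. By Lemma \ref{lem:greedy},
\[
\mu(y_1^{a_1}\cdots y_s^{a_s})=v_\ell\iff a_i=e_i \text{ for all } i\in B \text{ and } a_j\ge e_j \text{ for all } j\notin B.
\]
Thus the monomials in $J_\ell\setminus J_{\ell-1}$ are exactly the products of $u_\ell$ with the monomials not in $P_B$. This means that $J_\ell=J_{\ell-1}+(u_\ell)$ and $J_{\ell-1}:u_\ell=P_B$.
\end{proof}

\begin{rem}
In the language of \cite{D}, the proposition shows that $S/I_\Delta^{(m)}$ is clean, which is \cite[Theorem 2.1]{BS}. The $v_\ell$ correspond to the generators of the Alexander dual of the polarization studied in \cite{BS} and \cite{LM}. Those papers order the polarized variables first by exponent and then by index, as we order the powers $y_i^{a_i+1}$. Exchanges with a basis of minimum weight also occur in the proof of \cite[Theorem 2.1]{V}, where they bound the number of generators of $I_\Delta^{(m)}$.
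\end{rem}

\begin{example}\label{exa:points}
Let $s=3$ and $c=m=2$, and let $\cB$ consist of all pairs. Then
\[
I_\Delta^{(2)}=(y_1y_2y_3,\ y_1^2y_2^2,\ y_1^2y_3^2,\ y_2^2y_3^2)
\]
defines three double points in $\PP^2$. The filtration has nine steps:
\[
\begin{array}{c|ccccccccc}
v_\ell & y_1^2y_2 & y_1^2y_3 & y_1y_2^2 & y_1y_3^2 & y_2^2y_3 & y_2y_3^2 & y_1y_2 & y_1y_3 & y_2y_3\\ \hline
u_\ell & y_1y_3^2 & y_1y_2^2 & y_2y_3^2 & y_2y_3 & y_1y_2 & y_1y_3 & y_3 & y_2 & 1
\end{array}
\]
One adjoins the $u_\ell$ from left to right, and each colon ideal is generated by the two variables dividing $v_\ell$. For instance, $I_\Delta^{(2)}:y_1y_3^2=(y_1,y_2)$.
\end{example}

\section{The symbolic powers and resolutions of a matroid configuration}

Given forms $f_1,\ldots,f_s\in R=k[x_0,\ldots,x_n]$ of positive degrees $d_1,\ldots,d_s$, let $\ffi\colon S\to R$ be the $k$-algebra map with $\ffi(y_i)=f_i$. Following \cite{GHMN}, we write $\ffi_*(I)=\ffi(I)R$ for an ideal $I\subseteq S$. The minimal free resolution of a monomial ideal is $\mathbb Z^s$-graded. When tensoring it with $R$, we use the grading $\deg y_i=d_i$, for which $\ffi$ preserves degrees. The symbolic powers of an ideal $K\subset R$, which need not be radical, are
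\[
K^{(m)}=\bigcap_{\pp\in\Ass(R/K)}(K^mR_\pp\cap R).
\]

We use two standard facts (see \cite[Chapters 1 and 2]{BH}). First, the Koszul complex on a regular sequence is acyclic. Second, if $K\subset R$ is homogeneous of codimension $c$ and $\pd_R R/K\le c$, then $R/K$ is Cohen-Macaulay by the Auslander-Buchsbaum formula, and hence has no embedded primes.

The following result is \cite[Theorem 3.6]{GHMN}, and its case $m=1$ contains \cite[Theorem 3.3]{GHMN}. The assumptions made there that $k$ is infinite and $n\ge c$ will not be needed.

\begin{thm}\label{thm:main}
Let $\Delta$ be a matroid on $[s]$ of dimension $s-1-c$, and let $P_B$, $B\in\cB$, be the associated primes of $S/I_\Delta$. Suppose that any $c+1$ or fewer of the forms $f_1,\ldots,f_s$ are an $R$-regular sequence. Then for every $m\ge1$:
\begin{enumerate}
\item If $\F$ is a graded minimal free resolution of $S/I_\Delta^{(m)}$ over $S$, then $\F\otimes_SR$ is a graded minimal free resolution of $R/\ffi_*(I_\Delta^{(m)})$ over $R$.

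\item The ideal $\ffi_*(I_\Delta^{(m)})$ is Cohen-Macaulay of codimension $c$.

\item $\displaystyle \ffi_*(I_\Delta^{(m)})=\bigcap_{B\in\cB}\ffi_*(P_B)^m=\ffi_*(I_\Delta)^{(m)}$.
\end{enumerate}
In particular, $\ffi_*(I_\Delta)^{(m)}$ is a Cohen-Macaulay ideal of codimension $c$, minimally generated by monomials in the $f_i$.
\end{thm}

\begin{proof}
Write $Q_B=\ffi_*(P_B)=(f_i\mid i\in B)$ and $K_m=\ffi_*(I_\Delta^{(m)})$.

The Koszul complex on the $y_i$ with $i\in B$ is a free resolution of $S/P_B$ of length $c$. Tensoring it with $R$ gives the Koszul complex on the $f_i$ with $i\in B$, which is acyclic. So each module $M=S/P_B$ satisfies
\begin{equation}\label{eq:tor}
\pd_SM\le c\qquad\text{and}\qquad \Tor_q^S(M,R)=0\ \text{ for all } q>0.
\end{equation}
Both conditions pass from the outer terms of a short exact sequence to the middle term. By Proposition \ref{prop:filtration}, they hold for $M=S/I_\Delta^{(m)}$. Hence $\F\otimes_SR$ is a graded free resolution of $R/K_m$ of length at most $c$. It is minimal because $\ffi$ maps $(y_1,\ldots,y_s)$ into $(x_0,\ldots,x_n)$. This proves (1).

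The ideal $I_\Delta^{(m)}$ contains the product of the $P_B^m$ and is contained in each of them. Therefore
\begin{equation}\label{eq:sandwich}
\prod_{B\in\cB}Q_B^m\ \subseteq\ K_m\ \subseteq\ \bigcap_{B\in\cB}Q_B^m.
\end{equation}
Let $\cP$ be the set of primes that are minimal over some $Q_B$. They all have codimension $c$, so by \eqref{eq:sandwich} they are exactly the minimal primes of $K_m$. Since $\pd_RR/K_m\le c$, we obtain (2), and also $\Ass(R/K_m)=\cP$ for every $m$.

A prime $\pp\in\cP$ contains only one of the ideals $Q_B$, since otherwise it would contain $c+1$ of the $f_i$ and have codimension greater than $c$. For this $B$, localizing \eqref{eq:sandwich} gives $K_mR_\pp=Q_B^mR_\pp$. In particular $K_1R_\pp=Q_BR_\pp$, and so $Q_B^mR_\pp=K_1^mR_\pp=K_mR_\pp$. It follows that
\[
K_m\ \subseteq\ \bigcap_{B\in\cB}Q_B^m\ \subseteq\ \bigcap_{\pp\in\cP}(K_1^mR_\pp\cap R)\ =\ \bigcap_{\pp\in\cP}(K_mR_\pp\cap R)\ =\ K_m,
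\]
where the last equality holds because $\cP=\Ass(R/K_m)$. The third term is $K_1^{(m)}$ because $\cP=\Ass(R/K_1)$. This proves (3).
\end{proof}

Taking for $\ffi$ the identity of $S$, we recover the result of \cite{MT} and \cite{V} that $S/I_\Delta^{(m)}$ is Cohen-Macaulay for every matroid $\Delta$.

\begin{rem}
The proof of (1) and (2) uses only that the $f_i$ have positive degree and that $(f_i)_{i\in B}$ is a regular sequence for each $B\in\cB$. The proof of (3) uses, in addition, only that no two of the ideals $Q_B$ have a common minimal prime.
\end{rem}

\section{Applications}

Since the filtration is explicit, it determines the Hilbert function of each symbolic power without reference to a resolution. If $K\subset R$ is homogeneous of codimension $c$, then the Hilbert series of $R/K$ is $h(z)/(1-z)^{n+1-c}$ for a polynomial $h(z)$. Its coefficients form the {\em $h$-vector} of $R/K$, and $h(1)$ is the degree.

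\begin{cor}\label{cor:hilbert}
In the situation of Theorem \ref{thm:main}, let $u_\ell$ and $B_\ell$ be as constructed in Proposition \ref{prop:filtration}. Then the $h$-vector of $R/\ffi_*(I_\Delta)^{(m)}$ is given by
\[
h(z)=\sum_{\ell=1}^N z^{\deg\ffi(u_\ell)}\prod_{i\in B_\ell}(1+z+\cdots+z^{d_i-1}).
\]
In particular, the degree is $\binom{m+c-1}{c}\sum_{B\in\cB}\prod_{i\in B}d_i$.
\end{cor}

\begin{proof}
Grade $S$ by $\deg y_i=d_i$. By \eqref{eq:tor}, the exact sequences
\[
0\to J_{\ell-1}/J_0\to J_\ell/J_0\to (S/P_{B_\ell})(-\deg\ffi(u_\ell))\to0
\]
remain exact after tensoring with $R$. So the Hilbert series we want is the sum of the shifted Hilbert series of the complete intersections $R/\ffi_*(P_{B_\ell})$. For the degree, note that each $B\in\cB$ is the support of $\binom{m+c-1}{c}$ of the $v_\ell$.
\end{proof}

For instance, counting the $u_\ell$ of each degree in Example \ref{exa:points} gives the $h$-vector $(1,2,3,3)$ of three non-collinear double points.

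We end with hypersurface configurations, for which $\cB$ consists of all $c$-element subsets of $[s]$. (For the Betti numbers of their symbolic powers, see \cite{BDG} and \cite{Ma}.) Every exchange is now allowed, so the exponent $e_j$ of $u_\ell$, for $j\notin B_\ell$, is
\[
e_j=\max\bigl(\{e_i+1\mid i\in B_\ell,\ i<j\}\cup\{e_i\mid i\in B_\ell,\ i>j\}\bigr).
\]

\begin{example}
Take $c=2$, $m=1$ and four forms of degrees $4,3,3,2$. Then $\ffi(u_\ell)$ is the product of the $f_j$ with $j\notin B_\ell$ and $j>\min B_\ell$. Corollary \ref{cor:hilbert} expresses the $h$-vector as a sum of six shifted $h$-vectors of complete intersections:
\[
\begin{array}{cc|ccccccccccc}
B_\ell & \ffi(u_\ell) & 0&1&2&3&4&5&6&7&8&9&10\\ \hline
\{3,4\} & 1      & 1&2&2&1& & & & & & & \\
\{2,4\} & f_3    &  & & &1&2&2&1& & & & \\
\{2,3\} & f_4    &  & &1&2&3&2&1& & & & \\
\{1,4\} & f_2f_3 &  & & & & & &1&2&2&2&1\\
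\{1,3\} & f_2f_4 &  & & & & &1&2&3&3&2&1\\
\{1,2\} & f_3f_4 &  & & & & &1&2&3&3&2&1\\ \hline
        &        & 1&2&3&4&5&6&7&8&8&6&3
\end{array}
\]
The total agrees with the one found by successive basic double links in \cite[Example 2.5]{GHMN}.
\end{example}

\end{document}
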